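\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\s{\sigma}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\X{{\mathbb X}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\one{{\mathbf 1}}
\def\cF{{\mathcal F}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\title{Gibbs measures over permutations of Poisson points:\\ all densities and the finite susceptibility phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
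\noindent We consider random permutations of a fixed realization of a Poisson process of intensity $\rho$ in $\Z^d$ or $\R^d$, in which a jump $x$ has weight $w(x)=e^{-\alpha V(x)}$. Armend\'ariz, Ferrari and Frevenza proved that there is a unique Gibbs measure with finite cycles when $\rho<1/2$ and $\alpha$ is large. We prove this at every density, under the condition $\rho\|w\|_1\le 1$, and show that the constant $1$ cannot be increased.

\noindent We then prove a dichotomy valid at all densities and temperatures. If the susceptibility is finite, there is exactly one finite cycle Gibbs measure. If it is infinite, an arbitrarily small change of $w$ leaves none. Uniqueness therefore holds in the whole interior of the region of existence.

\noindent For the quadratic potential on $\Z^d$ we also obtain uniqueness, as $\rho\to\infty$, up to the critical point of the XY model.
\end{abstract}

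\section{Introduction}

A spatial random permutation of a locally finite set $\Omega$ is a bijection $\s$ of $\Omega$ with formal weight
\[
\exp\Big\{-\alpha\sum_{a\in\Omega}V(\s(a)-a)\Big\}.
\]
For $V(x)=\|x\|^2$ the model comes from Feynman's description of the Bose gas~\cite{Fey}, where $\alpha$ is proportional to the temperature and long cycles signal condensation. The basic problem is to decide for which parameters there is an infinite volume Gibbs measure with only finite cycles, and whether it is unique.

On the lattice $\Z^d$, finiteness of cycles at high temperature is due to Gandolfo, Ruiz and Ueltschi~\cite{GRU}, and uniqueness to Armend\'ariz, Ferrari, Groisman and Leonardi~\cite{AFGL}. Biskup and Richthammer~\cite{BR} classified the Gibbs measures in dimension one. Betz and Ueltschi~\cite{BU} computed the critical density of the annealed model. For a fixed point set they also showed that limits with identity boundary conditions have finite cycles when the weights of the cycles through each point are summable. Recently Klippel, Taggi and Wu~\cite{KTW} proved that on lattice tori long-range order is impossible when fixed points carry more than half of the total jump weight. Using reflection positivity, they showed that this fraction is optimal.

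We study the quenched model, in which $\Omega$ is a realization of a Poisson process of intensity $\rho$. Reflection positivity is not available here, and there are arbitrarily large clusters of points. The closest earlier work is that of Armend\'ariz, Ferrari and Frevenza~\cite{AFF}. They dominate the specifications by a Poisson gas of cycles, and obtain existence and uniqueness for $\rho<1/2$ and large $\alpha$. The restriction on $\rho$ arises because this gas counts the $n!$ permutations of a site with $n$ points separately.

We remove the restriction and find the optimal condition of this type, namely $\rho\|w\|_1\le1$ with $w=e^{-\alpha V}$. Our main result, Theorem~\ref{dich}, is not perturbative. It implies that whenever finite cycle Gibbs measures exist for all weights close to $w$, the one for $w$ is unique. We do not settle uniqueness on the boundary of the region of existence, for instance at a critical point. Our non-existence results concern weights with a polynomial tail, and we make no such claim for the quadratic potential itself.

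The proofs view a permutation as a perfect matching and exchange two matchings along alternating paths. This device is classical, see~\cite{HL,ALW}. It was used in~\cite{GCI} to prove a Simon--Lieb inequality~\cite{Simon,Lieb} for dimers, of which Lemma~\ref{compare} is a two-system version. For non-existence we combine an interpolation in the style of Guerra~\cite{Guerra} with a hierarchical decomposition in the style of Dyson~\cite{Dyson}.

The results are stated in \S\ref{setting} and the switching inequalities are proved in \S\ref{switching}. Existence and uniqueness are the subject of \S\ref{unique}, and non-existence of \S\ref{nonexist}. In \S\ref{xy} we treat the quadratic potential at high density.

\section{Setting and results}\label{setting}

Let $\X$ be $\Z^d$ or $\R^d$, $d\ge1$, and let $\Omega$ be a Poisson process on $\X$ of intensity $\rho>0$, with law $\P$ and expectation $\E$. In $\Z^d$ this means that each site $x$ carries $\theta(x)$ distinguishable points, where the $\theta(x)$ are i.i.d.\ Poisson$(\rho)$. The position of a point $a$ is $X(a)$. We identify a set $\La\subset\X$ with the set of points that it contains, write $|\La|$ for its volume, and put $B_r=[-r,r]^d$.

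A \emph{weight} is a bounded, even, measurable function $w=e^{-\alpha V}\colon\X\to[0,\infty)$ with $w(0)=1$ and $\|w\|_1<\infty$, where
\[
\|w\|_1=\sum_{x\neq0}|w(x)|\quad\text{in }\Z^d,\qquad \|w\|_1=\int|w(x)|\,dx\quad\text{in }\R^d.
\]
It is \emph{regular} if $w(x)\le C(1+\|x\|)^{-d-\delta}$ for some $C,\delta>0$. Put $W(a,b)=w(X(a)-X(b))$ and $\deg(a)=\sum_{b\in\Omega}W(a,b)$. Almost surely all degrees are finite.

For a finite set $S\subset\Omega$ let
\[
\mu_S(\s)=\frac1{Z_S}\prod_{a\in S}W(a,\s(a))
\]
be the probability on permutations of $S$, extended by the identity outside $S$. Fixed points count as cycles. For a bounded set $\La$ and a permutation $\xi$ of $\Omega$, let $\La(\xi)$ be the union of the cycles of $\xi$ contained in $\La$. As in~\cite{AFF}, the \emph{specification} in $\La$ with boundary condition $\xi$ samples $\mu_{\La(\xi)}$ on $\La(\xi)$ and keeps $\xi$ elsewhere. A \emph{Gibbs measure} is a probability on permutations of $\Omega$ that is invariant under all these kernels. It is a \emph{finite cycle} Gibbs measure if almost surely all cycles are finite. We write $S_n\to\Omega$ if every point belongs to all but finitely many $S_n$.

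\begin{df}
The pair $(\rho,w)$ is in the \emph{uniqueness regime} if for almost every $\Omega$ there is exactly one finite cycle Gibbs measure $\mu$, and $\mu_{S_n}\to\mu$ weakly for every sequence of finite sets $S_n\to\Omega$.
\end{df}

\paragraph{The quadratic potential in the discrete setting.}

\begin{teo}\label{quad}
Let $\X=\Z^d$ and $V(x)=\|x\|^2$.
\begin{enumerate}
\item[(a)] For every $\rho>0$, the pair $(\rho,w)$ is in the uniqueness regime if $\big(\sum_{n\in\Z}e^{-\alpha n^2}\big)^d\le1+1/\rho$.
\item[(b)] For every $0<\beta<\beta_c$ there is $\rho_0$ such that the same holds if $\rho\ge\rho_0$ and $\alpha\ge\log(2\rho/\beta)$.
\end{enumerate}
\end{teo}

Here $\beta_c$ is the supremum of the $\beta$ for which the XY model on $\Z^d$, with weight $e^{\beta\cos(\vartheta_x-\vartheta_y)}$ per edge and free boundary conditions, has an exponentially decaying two-point function. We expect $\log(2\rho/\beta_c)+o(1)$ to be the true critical temperature for $d\ge3$, but we prove only this side.

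The condition in (a) holds if $\alpha\ge\pi[(1+1/\rho)^{1/d}-1]^{-2}$. The threshold of~\cite[Theorem~2.1]{AFF} is this expression with $\rho$ replaced by a quantity that exceeds $4.6\rho$ and diverges at $\rho=1/2$.

\paragraph{General potentials.}

\begin{teo}\label{explicit}
Let $\X=\Z^d$ or $\R^d$ and $\rho>0$.
\begin{enumerate}
\item[(a)] If $\rho\|w\|_1\le1$, then $(\rho,w)$ is in the uniqueness regime.
\item[(b)] For every $\lambda>1$ there is a regular weight $w\le1$ with $\rho\|w\|_1\le\lambda$ for which almost surely no finite cycle Gibbs measure exists.
\end{enumerate}
\end{teo}

Theorem~\ref{quad}(a) is a special case. For the quadratic potential in $\R^d$ the condition reads $\rho\le(\alpha/\pi)^{d/2}$. For comparison, the annealed critical density is $\zeta(d/2)(\alpha/\pi)^{d/2}$ when $d\ge3$~\cite{BU}. The percolation hypothesis that~\cite{AFF} imposes on general potentials is not needed.

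\paragraph{All densities and temperatures.}

For $h\ge0$ let
\[
Z_S(h)=\sum_{A,B\subset S}\ \sum_{\s\colon A\to B\text{ bijective}}h^{2\#(S\setminus A)}\prod_{a\in A}W(a,\s(a)),
\]
so that $Z_S(0)=Z_S$. The \emph{pressure} and the \emph{susceptibility} are
\[
p(h)=\lim_{n\to\infty}n^{-d}\,\E\log Z_{[0,n)^d}(h),\qquad
\chi=\limsup_{h\downarrow0}\frac{p(h)-p(0)}{\rho h^2}.
\]
The first limit exists by Lemma~\ref{pressure}. Let $f$ be the probability density on $\R^d$ proportional to $(1+\|x\|^2)^{-(2d+1)/4}$. For $\eps>0$ and an integer $L\ge1$ put
\[
f_L(x)=\eps L^{-d}f(x/L),\qquad w_L(x)=w(x)+f_L(x)\one\{x\neq0\}.
\]
Then $\|w_L-w\|_1\to\eps$ as $L\to\infty$, and $w_L$ is regular if $w$ is.

\begin{teo}\label{dich}
Let $\X=\Z^d$ or $\R^d$, $\rho>0$, and let $w$ be a regular weight.
\begin{enumerate}
\item[(a)] If $\chi<\infty$, then $(\rho,w)$ is in the uniqueness regime.
\item[(b)] If $\eps\rho\chi>1$, and in particular for every $\eps>0$ if $\chi=\infty$, then for all large $L$ there is almost surely no finite cycle Gibbs measure for $w_L$.
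\end{enumerate}
\end{teo}

\begin{cor}
Let $w$ be regular. Suppose that every regular weight in some $\|\cdot\|_1$-neighbourhood of $w$ admits a finite cycle Gibbs measure with positive probability. Then $(\rho,w)$ is in the uniqueness regime.
\end{cor}

Indeed, (b) forces $\chi<\infty$, and then (a) applies.

\begin{obs}
The zeros of $Z_S(h)$ are purely imaginary~\cite{HL}, so $\log(Z_S(h)/Z_S)$ is at most its term of order $h^2$. When $w>0$, the coefficient of this term is the $\mu_S$-expectation of $\sum_{a\in S}1/W(a,\s(a))$. Hence $\chi<\infty$ as soon as the mean of $\sum_a e^{\alpha V(X(\s(a))-X(a))}$ per unit volume, with identity boundary conditions, stays bounded along a sequence of growing cubes.
\end{obs}

\section{Switching inequalities}\label{switching}

This section is deterministic. A \emph{system} consists of a finite set $S$, a symmetric matrix $W\ge0$ with $W(a,a)\ge1$, and a field $h\colon S\to[0,\infty)$. Form the bipartite graph with vertices $a^+,a^-$ for $a\in S$. The edge $a^+b^-$ has weight $W(a,b)$ and represents the jump $a\to b$. Attach to each vertex $a^\pm$ a half-edge of weight $h_a$.

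For a set $A$ of vertices, an \emph{$A$-cover} is a set of edges and half-edges that misses $A$ and touches every other vertex exactly once. Its weight is the product of the weights of its elements. Let $Z(A)$ be the total weight of the $A$-covers, and put
\[
Z=Z(\emptyset),\qquad \av{A}=Z(A)/Z,\qquad m_a=\av{a^+}=\av{a^-},\qquad G(a,b)=\av{a^-b^+}=G(b,a).
\]
The symmetries come from exchanging $+$ and $-$. We set $G(a,b)=0$ if $a$ or $b$ is not in $S$. For $S\subset\Omega$ and a constant field we have $Z=Z_S(h)$. At zero field we write $G_S$, and then
\[
\mu_S(\s(a)=b)=W(a,b)G_S(a,b),\qquad G_S(a,a)=Z_{S\setminus\{a\}}/Z_S.
\]

Superimpose a red $A$-cover and a blue $A'$-cover. Each vertex of $A\triangle A'$ starts a path of alternating colours, which ends with a half-edge or at another vertex of $A\triangle A'$. In the second case the two ends have opposite signs if they belong to the same one of the sets $A,A'$, and equal signs otherwise. To \emph{switch} the path is to exchange its colours. This is a weight preserving involution, and it moves each end vertex from one of the sets $A,A'$ to the other.

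\begin{lema}\label{basic}
In every system:
\begin{enumerate}
\item[(a)] $\av A\le1$ for every $A$.
\item[(b)] $G(a,b)\ge m_am_b$, and $\sum_bh_b\,(G(a,b)-m_am_b)\le m_a$.
\item[(c)] If $h=0$, $a\ne a'$ and $b\neq b'$, then $\av{a^-a'^-b^+b'^+}\le G(a,b)G(a',b')+G(a,b')G(a',b)$.
\item[(d)] If $h=0$ and $a\neq b$, then $G(a,b)^2\le\av{a^+a^-b^+b^-}+G(a,a)G(b,b)$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Let $\bar A$ be $A$ with the signs exchanged, so that $Z(\bar A)=Z(A)$. In the union of an $A$-cover and an $\bar A$-cover, both $a^+$ and $a^-$ have degree $2-n_a$, where $n_a=\#(A\cap\{a^+,a^-\})$. Add $n_a$ copies of the edge $a^+a^-$. Now every component is an even cycle or a path with two terminal half-edges. Recolour alternately, by a fixed rule, the components that contain an added edge. This gives a pair of $\emptyset$-covers of at least the same weight. The map is injective: after the added edges are removed, every recoloured piece starts at a vertex of $A\triangle\bar A$, which determines its original colours. Hence $Z(A)^2\le Z^2$.

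(b) In a pair counted by $Z(a^-)Z(b^+)$, the path from $b^+$ cannot end at $a^-$, so it ends with a half-edge. Switching it shows that $Z(a^-b^+)Z-Z(a^-)Z(b^+)$ is the weight of those pairs counted by $Z(a^-b^+)Z$ in which a path joins $a^-$ to $b^+$. In particular it is non-negative. Adding a red half-edge at $b^+$ to such a pair gives a pair counted by $Z(a^-)Z$ in which the path from $a^-$ ends with this half-edge. Now sum over $b$.

(c) In a pair counted by $Z(a^-a'^-b^+b'^+)Z$, the path from $a^-$ ends at $b^+$ or $b'^+$. Switch it.

(d) In a pair counted by $Z(a^-b^+)Z(b^-a^+)$, the path from $a^-$ ends at $b^+$ or $b^-$. Switch it.
\end{proof}

We have $\partial\log Z/\partial W(a,b)=G(a,b)$ and $\partial\log Z/\partial h_a=2m_a$. By (a) and linear interpolation, two systems on the same set satisfy
\begin{equation}\label{lip}
|\log Z-\log Z'|\le\sum_{a,b}|W(a,b)-W'(a,b)|+2\sum_a|h_a-h'_a|.
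\end{equation}
In the same way (a) gives
\begin{equation}\label{lipG}
|\partial G(a,b)/\partial h_u|\le2.
\end{equation}

In the rest of this section the systems are subsets of $\Omega$ with the matrix $W$ of \S\ref{setting}. For a finite set $D\subset\Omega$ and $g\colon\Omega\to[0,1]$ define
\[
\Phi_D(g)=\sum_{u\in D,\ v\notin D}W(u,v)\,\big(g(u)+g(v)\big).
\]
By dominated convergence, $\Phi_D$ is continuous under pointwise convergence of $g$.

\begin{lema}\label{compare}
Consider two systems that contain $D$, whose fields vanish on $D$, with two-point functions $G$ and $G'$. For $a\in D$ and any $b$,
\begin{equation}\label{SL}
G'(a,b)\le G(a,b)\one\{b\in D\}+\sum_{u\in D,\ v\notin D}W(u,v)\big[G(a,u)G'(v,b)+G(a,v)G'(u,b)\big].
\end{equation}
If also $b\in D$, then $|G'(a,b)-G(a,b)|\le\Phi_D(G(a,\cdot))$.
\end{lema}

\begin{proof}
Superimpose a red $\emptyset$-cover of the first system and a blue $\{a^-,b^+\}$-cover of the second, both of positive weight. Follow the path from $a^-$. If it stays in $D$, it ends at $b^+$, and switching it gives the first term.

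Otherwise let $e$ be its first edge from some $u\in D$ to some $v\notin D$. Remove $e$ and switch the part of the path that precedes it. If $e$ is blue, then $e=u^+v^-$, and we obtain a pair counted by $Z(a^-u^+)Z'(v^-b^+)$. If $e$ is red, then $e=u^-v^+$, and we obtain a pair counted by $Z(a^-v^+)Z'(u^-b^+)$. Given $e$ the map is injective, and it removes a factor $W(u,v)$ from the weight. This proves~\eqref{SL}.

The sum in~\eqref{SL} is unchanged when $(G,a)$ and $(G',b)$ are exchanged. For $b\in D$ it therefore bounds $|G'(a,b)-G(a,b)|$. Finally, $G'\le1$.
\end{proof}

Let $\mathcal C_a$ denote the cycle of $a$.

\begin{lema}\label{cycle}
If $a\in D\subset S$, then $\mu_S(\mathcal C_a\not\subset D)\le\deg(a)\,\Phi_D(G_S(a,\cdot))$.
\end{lema}

\begin{proof}
On this event $\mathcal C_a$ contains a jump $u\to v$ with $u\in D$ and $v\notin D$, and a different jump $a'\to a$ with $a'\ne a$. Removing both leaves a path from $a$ to $u$ and a path from $v$ to $a'$. Reverse the second path, which does not change its weight. The result is an $\{a^-,a'^-,u^+,v^+\}$-cover, and it determines the permutation. So the probability is at most
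\[
\sum_{a'\neq a}W(a',a)\sum_{u\in D,\ v\notin D}W(u,v)\av{a^-a'^-u^+v^+}.
\]
Apply Lemma~\ref{basic}(c) and (a).
\end{proof}

\section{Existence and uniqueness of Gibbs measures}\label{unique}

A \emph{limit kernel} at $a\in\Omega$ is a pointwise limit $g=\lim_nG_n(a,\cdot)$, where $G_n$ belongs to a system on $S_n\to\Omega$ with a constant field $h_n\to0$. Since $G_n\le1$, any such sequence of systems has a subsequence that produces a limit kernel. We use repeatedly the multivariate Mecke formula for Poisson processes~\cite[Theorem~4.4]{LP}.

\begin{lema}\label{criterion}
Suppose that almost surely every point has a limit kernel $g$ such that either
\begin{enumerate}
\item[(i)] $\sum_bg(b)\deg(b)<\infty$, or
\item[(ii)] $\sum_bg(b)<\infty$ and $w$ is regular.
\end{enumerate}
Then $(\rho,w)$ is in the uniqueness regime.
\end{lema}

\begin{proof}
We first show that
\begin{equation}\label{small}
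\liminf_{r\to\infty}\Phi_{B_r}(g)=0.
\end{equation}
In case (i) this is dominated convergence. In case (ii) we average over $r\in[R,2R]$. Almost surely the unit cell at $x$ contains at most $C\log(2+\|x\|)$ points, for all $x\in\Z^d$ and a random $C$. Two points $u,v$ are separated by $B_r$ for a fraction at most $\min\{1,\|X(u)-X(v)\|/R\}$ of these radii, and only if one of them lies in $B_{2R}$. The average of $\Phi_{B_r}(g)$ is therefore at most
\[
C'\sum_ug(u)\ \sum_{z\in\Z^d}(1+\|z\|)^{-d-\delta}\min\Big\{1,\frac{1+\|z\|}R\Big\}\log(R+\|z\|),
\]
which tends to $0$ as $R\to\infty$.

Next fix $a$, its kernel $g=\lim G_n(a,\cdot)$, and finite sets $S\supset D\ni a,b$. By~\eqref{lipG}, setting the field of the $n$-th system to zero on $D$ does not change the limit $g$. Lemma~\ref{compare} then gives $|G_S(a,b)-g(b)|\le\Phi_D(g)$. By~\eqref{small}, $G_S(a,b)\to g(b)$ along every sequence $S\to\Omega$. Lemma~\ref{cycle} now yields
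\[
\limsup_{S\to\Omega}\mu_S(\mathcal C_a\not\subset D)\le\deg(a)\Phi_D(g),
\]
so the laws of $\mathcal C_a$ are tight.

By the Mecke formula, an almost sure property of $\Omega$ holds almost surely for all the sets $\Omega\setminus F$ with $F$ finite. Hence, for every $F=\{a_1,\dots,a_k\}$, the ratio
\[
Z_{S\setminus F}/Z_S=\prod_{i=1}^kG_{S\setminus\{a_1,\dots,a_{i-1}\}}(a_i,a_i)
\]
converges as $S\to\Omega$. The probability that $\s$ contains given disjoint cycles with union $F$ is their weight times this ratio. Together with tightness, this shows that the joint law of the cycles of any finite set of points converges. So $\mu_S$ converges to a probability $\mu$ on finite cycle permutations, which does not depend on the sequence.

The set $\La(\xi)$ is determined by the restriction of $\xi$ to $\La$. The specification in $\La$ thus maps local functions to local functions, and it preserves $\mu_S$ for $S\supset\La$. Hence $\mu$ is a Gibbs measure. If $\mu'$ is any finite cycle Gibbs measure, then $B_r(\xi)\to\Omega$ for $\mu'$-almost every $\xi$. For a local event $E$ we get $\mu'(E)=\lim_r\int\mu_{B_r(\xi)}(E)\,d\mu'(\xi)=\mu(E)$.
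\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}(a)]
We may assume $\|w\|_1>0$. At zero field, an $\{a^-,b^+\}$-cover consists of a path from $a$ to $b$ and a permutation of the remaining points.

Let first $\X=\Z^d$. Put $a_0=a$. Given $a_i$, let $b_i$ be the last point of the path at the site $X(a_i)$. If $b_i=b$, stop and put $n=i$. Otherwise let $a_{i+1}$ be the successor of $b_i$. The sites $X(a_0),\dots,X(a_n)$ are distinct. Remove the jumps $b_i\to a_{i+1}$, which have weight $W(a_i,a_{i+1})$, and insert the jumps $b_i\to a_i$ for $0\le i\le n$, which have weight $1$. We obtain a permutation of $S$. Together with $(a_1,\dots,a_n)$, it determines $b$ and the original cover. Since $\deg(b)=\deg(a_n)$,
\begin{equation}\label{saw}
\sum_bG_S(a,b)\deg(b)\le\sum_{n\ge0}\ \sum_{a_1,\dots,a_n}\deg(a_n)\prod_{i=1}^nW(a_{i-1},a_i),
\end{equation}
where $a_0,\dots,a_n$ have distinct positions. As the walk cannot backtrack, two consecutive steps have total weight at most $\kappa=\|w\|_1^2-\|w^2\|_1$.

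Let now $\X=\R^d$. A path $\omega=(a_0,\dots,a_n)$ contributes its weight times $Z_{S\setminus\omega}/Z_S\le1/Z_\omega$ to $G_S(a,b)$, and $Z_\omega\ge\prod_{i\text{ odd}}(1+W(a_{i-1},a_i)^2)$. So~\eqref{saw} holds with $w$ replaced by $w/(1+w^2)$ in the odd steps. Here put $\kappa=\|w\|_1\,\|w/(1+w^2)\|_1$.

In both cases $\rho^2\kappa<1$. The points of the sequence contribute at most $(n+1)\sup w$ to $\deg(a_n)$. Sum the bound over $a\in[0,1)^d$. By the Mecke formula its expectation is at most $C\sum_n(n+1)(\rho^2\kappa)^{\lfloor n/2\rfloor}<\infty$. The bound does not depend on $S$. By Fatou's lemma and translation invariance, Lemma~\ref{criterion}(i) applies.
\end{proof}

\begin{lema}\label{pressure}
For every $h\ge0$, the sequence $n^{-d}\log Z_{[0,n)^d}(h)$ converges almost surely and in mean to a finite constant $p(h)$.
\end{lema}

\begin{proof}
By~\eqref{lip}, $0\le\log Z_S(h)\le\sum_{a\in S}(\deg(a)+2h)$. Tile space with cubes of side $m$ and set to zero the weights between different tiles. This turns $\log Z$ into a sum of i.i.d.\ terms, up to a negligible boundary layer. By~\eqref{lip} the error is at most the deleted weight. By the ergodic theorem, its density converges almost surely and in mean to a constant that vanishes as $m\to\infty$.
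\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}(a)]
Consider the system on $Q=[0,n)^d$ with constant field $h$. The function $\log Z_Q(h)$ is increasing and convex in $\log h$, so
\[
(2\log2)\,h\sum_{a\in Q}m_a\le\log Z_Q(2h)-\log Z_Q(0).
\]
As $\chi<\infty$, there is $C$ such that $\E\sum_am_a\le Chn^d$ for all small $h$ and all $n\ge n(h)$.

Let $R=h^{-1/(2d)}$, and let $N(a)$ be the number of points within distance $R$ of $a$. By Lemma~\ref{basic}(a) and (b),
\[
T(a):=\sum_{b\colon\|X(b)-X(a)\|\le R}G(a,b)\le\frac{m_a}h+m_aN(a).
\]
Since $m_a^2\le m_a$, the Cauchy--Schwarz inequality gives $\E\sum_am_aN(a)\le C'\sqrt h\,R^dn^d=C'n^d$. Thus $\E\sum_{a\in Q}T(a)\le(C+C')n^d$. It follows that some unit cell at distance at least $n/4$ from the boundary of $Q$ has $\E\sum_{a\in\text{cell}}T(a)\le C''$, with $C''$ independent of $h$ and $n$.

Translate this cell to the origin, and let $h\to0$ and $n\to\infty$. We obtain systems on cubes exhausting $\X$, with fields tending to $0$ and $R\to\infty$, such that $\E\sum_{a\in[0,1)^d}T(a)\le C''$. By Fatou's lemma, for almost every $\Omega$ this sum is bounded along a subsequence. A further subsequence gives summable limit kernels at all points of $[0,1)^d$. By translation invariance, Lemma~\ref{criterion}(ii) applies.
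\end{proof}

\section{Non-existence of finite cycle Gibbs measures}\label{nonexist}

Fix $w$ and $\eps$ with $\eps\rho\chi>1$. Let $W_L$ be the matrix of $w_L$, and let $U(a,b)=f_L(X(a)-X(b))$ for all $a,b$, including $a=b$. Since $f$ is a mixture of Gaussians, $U$ is positive semidefinite. For large $L$ we have $f_L\le1$, hence $U\le W_L$. Superscripts on partition functions indicate the matrix.

We use the ergodic theorem along the cubes $Q=[0,n)^d$. In particular, for an integrable kernel, the pairs of points separated by the boundary of $Q$ have total weight $o(|Q|)$ almost surely.

The plan is to show that the perturbation raises the pressure, so that it is used by a positive density of jumps. This forces many jumps at every larger scale, and these jumps join up into one cycle.

\begin{lema}\label{gain}
There is $c_0>0$ such that for all large $L$, almost surely,
\[
\log Z^{W_L}_Q\ge\log Z^W_Q+c_0|Q|\qquad\text{for all large cubes }Q=[0,n)^d.
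\]
\end{lema}

\begin{proof}
Choose $h>0$ with $2c_0:=p(h)-p(0)-h^2/\eps>0$. Put $\bar m=h/(\rho\eps)$ and $H_a=\bar m\sum_{b\in Q}U(a,b)$. For $t\in[0,1]$ consider the system on $Q$ with matrix $W+tU$ and field $(1-t)H$. By Lemma~\ref{basic}(b) and positive semidefiniteness,
\begin{align*}
\frac d{dt}\log Z&=\sum_{a,b}U(a,b)G(a,b)-2\sum_aH_am_a\\
&\ge\sum_{a,b}U(a,b)\big[(m_a-\bar m)(m_b-\bar m)-\bar m^2\big]\ge-\bar m^2\sum_{a,b}U(a,b).
\end{align*}
Integrating and using~\eqref{lip} at both ends, we get
\[
\log Z_Q^{W_L}\ge\log Z^W_Q(h)-\bar m^2\sum_{a,b\in Q}U(a,b)-2\sum_{a\in Q}|H_a-h|-\sum_{\substack{a,b\in Q\\X(a)=X(b)}}U(a,b).
\]
Divided by $|Q|$, the three sums converge almost surely to constants. The variable $\sum_{b\in\Omega}f_L(X(b))$ has mean tending to $\rho\eps$ and variance $O(L^{-d})$, and $f_L(0)=O(L^{-d})$. So these constants tend to $\rho^2\eps$, $0$ and $0$ as $L\to\infty$. Since $\bar m^2\rho^2\eps=h^2/\eps$, Lemma~\ref{pressure} completes the proof.
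\end{proof}

\paragraph{Labels.}
Choose $\eta\in(0,1/e)$ and an integer $K$, independently of $L$, so that
\begin{equation}\label{etaK}
\rho^2\eps\Big(\eta+\int f(z)\min\{1,d\|z\|/K\}\,dz\Big)<\frac{c_0}2.
\end{equation}
A \emph{$j$-cube} is a set $2^jKL\,(z+[0,1)^d)$ with $z\in\Z^d$. Let $Q_j$ be the one with $z=0$. Put
\[
\nu_j=c\,\eps L^{-d}(2^jK)^{-d-1/2}.
\]
For a small $c=c(d)>0$, the decay of $f$ gives
\[
\sum_{j\ge0}\nu_j\one\{a,b\text{ lie in the same $j$-cube}\}\le U(a,b)\le W_L(a,b).
\]

Fix an integer $J$ and a finite set of points $S\supset Q_J$. Sample $\s$ from the measure $\mu_S$ for the weight $w_L$, and then label its jumps independently, fixed points included. A jump $a\to b$ receives the label $j\in\{0,\dots,J\}$ with probability $\nu_j/W_L(a,b)$ if $a,b$ lie in the same $j$-cube. With the remaining probability it has no label. Let $\bP$ and $\bE$ refer to the labelled permutation. A \emph{$j$-jump} is a jump with label $j$, and for a $j$-cube $Q$ we let $n(Q)$ be the number of $j$-jumps in $Q$.

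Every $j$-jump has the same weight $\nu_j$ in the joint law. This has two consequences.
\begin{enumerate}
\item[(R1)] Let $\cF_j$ record everything except the way in which the starting points of the $j$-jumps are paired with their end points. Given $\cF_j$, the pairings in the different $j$-cubes are independent and uniform.
\item[(R2)] Let $\cF'_j$ record $\s$ and the labels, without distinguishing the labels $j-1$ and $j$ for jumps inside a $(j-1)$-cube. Given $\cF_j'$, these jumps have the label $j$ independently, with probability $q=\nu_j/(\nu_{j-1}+\nu_j)$. This number depends only on $d$.
\end{enumerate}

In the next two lemmas the constants do not depend on $L$, $k$, $J$ or $S$. The statements hold for all large $L$, almost every $\Omega$, and $k_0\le k\le J$, where $k_0$ depends only on $\Omega$ and $L$. For $j\le k$ define
\[
M_j=\frac1{|Q_k|}\sum_{j\text{-cubes }Q\subset Q_k}\sqrt{n(Q)/\nu_j}.
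\]

\begin{lema}\label{base}
There are $c_1,c_2>0$ such that $\bP(M_0<c_2)\le e^{-c_1|Q_k|}$.
\end{lema}

\begin{proof}
Let $N$ be the number of $0$-jumps in $Q_k$. Let $U_0(a,b)=U(a,b)$ if $X(a)\ne X(b)$ and $a,b$ lie in the same $0$-cube of $Q_k$, and let $U_0(a,b)=0$ otherwise. Put $y_a=U_0(a,\s(a))/W_L(a,\s(a))\in[0,1]$.

Given $\s$, the jump from $a$ is counted by $N$ with probability at least $\tau y_a$, where $\tau=\nu_0/f_L(0)\le1$ does not depend on $L$. By convexity, $\eta^y\le1-(1-\eta)y$ on $[0,1]$. With $\gamma=\tau/(2\log(1/\eta))\le1$, Jensen's inequality gives
\[
\bE e^{-N}\le\bE e^{-\frac\tau2\sum_ay_a}\le\Big(\bE\prod_a\big(1-(1-\eta)y_a\big)\Big)^\gamma=\Big(Z_S^{W_L-(1-\eta)U_0}\big/Z_S^{W_L}\Big)^\gamma.
\]
The denominator is at least $Z^{W_L}_{S\setminus Q_k}Z^{W_L}_{Q_k}$. By~\eqref{lip}, the numerator is at most $Z^{W_L}_{S\setminus Q_k}Z^W_{Q_k}e^{\Sigma}$, where
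\[
\Sigma=2\sum_{a\in Q_k,\ b\notin Q_k}W_L(a,b)+\sum_{a,b\in Q_k}\big(W_L-W-(1-\eta)U_0\big)(a,b).
\]
A displacement $z$ from a uniform position in a $0$-cube leaves that cube with probability at most $\min\{1,d\|z\|/(KL)\}$. So the ergodic theorem and~\eqref{etaK} give $\Sigma\le\frac23c_0|Q_k|$ for large $L$ and $k$. By Lemma~\ref{gain}, $\bE e^{-N}\le e^{-2c_1|Q_k|}$ with $c_1=\gamma c_0/6$. Hence $N\ge c_1|Q_k|$ outside an event of probability $e^{-c_1|Q_k|}$.

Let $Y=n(Q)/|Q|$, and denote by a bar the average over the $0$-cubes $Q\subset Q_k$. We have shown that $\overline Y\ge c_1$ outside this event. Since $n(Q)$ is at most the number of points in $Q$, the law of large numbers gives $\overline{Y^2}\le2(\rho^2+\rho)$ for large $k$. By H\"older's inequality, $\overline{\sqrt Y}\ge\overline Y^{\,3/2}\big/\big(\overline{Y^2}\big)^{1/2}$. Finally $M_0=(\nu_0|Q_0|)^{-1/2}\,\overline{\sqrt Y}$, and $\nu_0|Q_0|$ does not depend on $L$.
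\end{proof}

\begin{lema}\label{many}
$\bP\big(n(Q_k)<2^{k/2}\big)\le Ck\,2^{-k/4}$.
\end{lema}

\begin{proof}
Let $Q$ be a $j$-cube, $1\le j\le k$, and let $Q^i$ be its $2^d$ subcubes of level $j-1$. Let $r_i$ and $s_i$ be the numbers of $j$-jumps that start and end in $Q^i$, respectively. Let $e_i$ be the number that do both, and put $t_i=n(Q^i)+e_i$. With $0/0=0$, define
\begin{align*}
\zeta(Q)&=\sum_i\big|\sqrt{e_i}-\sqrt{r_is_i/n(Q)}\big|,\\
\zeta'(Q)&=\sum_i\Big(\big|\sqrt{e_i}-\sqrt{qt_i}\big|+\big|\sqrt{n(Q^i)}-\sqrt{(1-q)t_i}\big|\Big).
\end{align*}
We have $(1-q)/\nu_{j-1}=q/\nu_j$ and $\nu_j\le\nu_{j-1}$. Also $\sum_i\sqrt{r_is_i}\le n(Q)$ by the Cauchy--Schwarz inequality. Therefore
\[
\sum_i\sqrt{n(Q^i)/\nu_{j-1}}\le\nu_j^{-1/2}\Big(\sqrt{n(Q)}+\zeta(Q)+\zeta'(Q)\Big).
\]
Let $A_j$ be the average of $\zeta+\zeta'$ over the $2^{d(k-j)}$ $j$-cubes in $Q_k$. Summing over these cubes gives
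\begin{equation}\label{rec}
M_{j-1}\le M_j+\delta_jA_j,\qquad\text{where}\quad\delta_j=\nu_j^{-1/2}|Q_j|^{-1}\le CL^{-d/2}2^{-j/4}.
\end{equation}

If a variable $Y\ge0$ has variance at most its mean $y$, then $\sqrt Y-\sqrt y$ has second moment at most $1$, because $|\sqrt Y-\sqrt y|\le|Y-y|/\sqrt y$ for $y>0$. By (R1), given $\cF_j$ the variable $e_i$ is hypergeometric with mean $r_is_i/n(Q)$. By (R2), given $\cF_j'$ the variables $e_i$ and $n(Q^i)$ are binomial with means $qt_i$ and $(1-q)t_i$. So, given $\cF_j$, the $\zeta(Q)$ are independent with second moments bounded in terms of $d$. The same holds for the $\zeta'(Q)$ given $\cF'_j$. Chebyshev's inequality, applied to each of the two averages, yields
\[
\bP(A_j>C2^{j/8})\le C2^{-j/4}2^{-d(k-j)}\le C2^{-k/4}.
\]
By~\eqref{rec} and Lemma~\ref{base}, outside an event of probability $Ck2^{-k/4}$ we have
\[
\delta_k\sqrt{n(Q_k)}=M_k\ge c_2-CL^{-d/2}\sum_{j\ge1}2^{-j/8}.
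\]
For large $L$ the right side is at least $c_2/2$, and then $n(Q_k)\ge2^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}(b)]
Order the points of $Q_{k_0}$, and let $a$ be the first one whose outgoing jump has a label at least $k_0$. It exists if $n(Q_{k_0})\ge1$. Its choice is measurable for $\cF_k$ and for $\cF'_{k+1}$ whenever $k\ge k_0$. Let $N_k$ be the number of $k$-jumps of $Q_k$ that belong to $\mathcal C_a$, with $N_k=0$ if $a$ does not exist. When $a$ exists, $N_j\ge1$ for some $j\in[k_0,J]$.

Condition on $\cF_k$ and on the pairings outside $Q_k$. Removing the $k$-jumps of $Q_k$ leaves $n(Q_k)$ paths and some cycles. By (R1) the paths are joined according to a uniform permutation. If $a$ lies on one of the cycles, then $N_k=0$. If it lies on a path, then $N_k$ is the length of the cycle of a given element in a uniform permutation, which is uniform on $\{1,\dots,n(Q_k)\}$. By Lemma~\ref{many},
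\[
\bP(1\le N_k\le k^2)\le Ck2^{-k/4}+k^22^{-k/2}.
\]
Now let $k<J$ and condition on $\cF'_{k+1}$. Suppose that $N_k>k^2$ and $N_{k+1}=0$. Then more than $k^2$ jumps of $\mathcal C_a$ inside $Q_k$ have a label in $\{k,k+1\}$, and all of them have the label $k$. By (R2),
\[
\bP(N_k>k^2,\ N_{k+1}=0)\le(1-q)^{k^2}.
\]
These bounds are summable in $k$. Increase $k_0$ so that, with probability at least $1/2$, the point $a$ exists and none of these events occurs for $k_0\le k\le J$. Then $N_J>J^2$ by induction on $k$.

Let $E_J$ be the event that some point of $Q_{k_0}$ lies on a cycle with more than $J^2$ points. We have proved that $\mu_S(E_J)\ge1/2$ for every $J\ge k_0$ and every finite $S\supset Q_J$. If $\mu$ were a finite cycle Gibbs measure, then
\[
\mu(E_J)\ge\tfrac12\lim_{r\to\infty}\mu\{\xi\colon B_r(\xi)\supset Q_J\}=\tfrac12\qquad\text{for all }J\ge k_0.
\]
This is impossible, since $Q_{k_0}$ contains finitely many points and their cycles are finite.
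\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}(b)]
Take $w=\one_{\{0\}}$, and let $\theta$ be the number of points in a unit cell. The partition function factorizes over positions, and $p(h)-p(0)\ge\E\log(1+\theta h^2)$. So $\chi\ge1$. Apply Theorem~\ref{dich}(b) with $1<\eps\rho<\lambda$. For large $L$ we have $w_L\le1$ and $\rho\|w_L\|_1\le\lambda$.
\end{proof}

\section{The quadratic potential at high density}\label{xy}

We prove Theorem~\ref{quad}(b). Let $2\rho e^{-\alpha}\le\beta<\beta_c$, with $\rho$ so large that $\rho,\alpha\ge1$. Constants depend only on $d$ and $\beta$, and $|x|$ is the supremum norm.

For a finite set of sites $\La$, the number $G_\La(a,b)$ depends only on $x=X(a)$ and $y=X(b)$. Put
\[
g_\La(x,y)=\sqrt{\theta(x)\theta(y)}\,G_\La(a,b),\qquad I(x,y)=\sqrt{\theta(x)\theta(y)}\,w(x-y),
\]
with $g_\La(x,y)=0$ if one of the sites is empty. All points of the site $X(a)$ are equally likely images of $a$. Hence $a$ is a fixed point with probability at most $1/\theta(X(a))$, also after conditioning on a fixed point at another site. Lemma~\ref{basic}(d) thus gives $g_\La\le\sqrt2$. For $x\in D\subset\La$ and $y\notin D$, inequality~\eqref{SL} with the first system equal to $D$ becomes
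\begin{equation}\label{SLsite}
g_\La(x,y)\le\sum_{z\in D,\ z'\notin D}g_D(x,z)\,I(z,z')\,g_\La(z',y).
\end{equation}
For an integer $r\ge1$ and $D=x+B_r$ define
\[
\psi_r(x)=\min\Big\{1,\sum_{z\in D,\ z'\notin D,\ |z-z'|\le r}g_D(x,z)I(z,z')\Big\}.
\]
This variable depends only on the multiplicities in $x+B_{2r}$.

\begin{lema}\label{double}
There is $r_1$ such that, for $r\ge r_1$, the bound $\E\psi_r(0)\le\exp(-r^{1/4})$ implies the same bound with $10r$ in place of $r$.
\end{lema}

\begin{proof}
Let $\mathcal G_r$ be the event that $\theta(z)\le\rho(r+|z|)$ for all $z$. By Chernoff's bound, $\P(\mathcal G_r^c)\le Ce^{-r}$. On $\mathcal G_r$ we have $I(z,z')\le Cre^{-\|z-z'\|^2/2}$ for $z\in B_{10r}$ and $z'\neq z$. So for large $r$ the pairs with $|z-z'|>r$ contribute at most $e^{-r}$ to each of the sums considered here. In particular, by~\eqref{SLsite},
\begin{equation}\label{onebox}
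g_\La(x,y)\le\sqrt2\,\psi_r(x)+e^{-r}\qquad\text{on $\mathcal G_r$, if $x\in B_{5r}$, $\La\supset x+B_r$ and $|y-x|>r$.}
\end{equation}

For $9r<|y|\le10r$, apply~\eqref{SLsite} to $g_{B_{10r}}(0,y)$ with $D=B_{4r}$. The pairs with $|z-z'|\le r$ satisfy $3r<|z|\le4r<|z'|\le5r$, so~\eqref{onebox} applies to both $g_D(0,z)$ and $g_{B_{10r}}(z',y)$. Hence, on $\mathcal G_r$,
\[
\psi_{10r}(0)\le r^C\Big(\psi_r(0)\sum_{4r<|z'|\le5r}\psi_r(z')+e^{-r}\Big).
\]
The variables $\psi_r(0)$ and $\psi_r(z')$ are independent, so $\E\psi_{10r}(0)\le r^{C'}\big((\E\psi_r(0))^2+e^{-r}\big)$. The lemma follows because $10^{1/4}<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quad}(b)]
Fix a box $D$. Classify the permutations of its points by the numbers $n_{xy}$ of jumps from $x$ to $y\neq x$, and put $k_x=\sum_{y\neq x}n_{xy}$. Then
\[
\frac{Z_D}{\prod_x\theta(x)!}=\sum_n\ \prod_{x\neq y}\frac{w(x-y)^{n_{xy}}}{n_{xy}!}\prod_x\frac{\theta(x)!}{(\theta(x)-k_x)!},
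\]
where $n$ has zero divergence and $k_x\le\theta(x)$. Let $\rho\to\infty$ with $2\rho e^{-\alpha}\to\beta'\in[0,\beta]$. Then $\theta(x)/\rho\to1$ in probability, and $\rho w(x-y)\to(\beta'/2)\one\{\|x-y\|=1\}$ for $x\ne y$. By dominated convergence the sum tends to $\sum_n\prod(\beta'/2)^{n_{xy}}/n_{xy}!$, where only nearest neighbour pairs remain. This is the current expansion of the XY partition function.

For $Z_D(a^-b^+)$ the same count gives the currents with a source at $X(a)$ and a sink at $X(b)$, and an extra factor $1/\theta(X(a))$. Hence, for $z\ne0$, $g_D(0,z)$ converges in probability to the XY two-point function in $D$ at $\beta'$, with free boundary conditions. By Ginibre's inequality~\cite{Ginibre} this function is increasing in $D$ and $\beta'$, so it is at most $Ce^{-c|z|}$. Therefore
\[
\limsup\E\psi_r(0)\le Cr^de^{-cr}.
\]

Fix $r\ge r_1$ such that the right side is less than $\exp(-r^{1/4})$. By compactness of $[0,\beta]$, there is $\rho_0$ such that the hypothesis of Lemma~\ref{double} holds at this $r$ whenever $\rho\ge\rho_0$. It then holds at all the scales $R_i=10^ir$. So almost surely $\sum_iR_i^{d+1}\psi_{R_i}(0)<\infty$, and $\mathcal G_{R_i}$ occurs for all large $i$.

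Let $g$ be a limit kernel of the zero field systems on the boxes $B_n$, at a point of the site $0$. For large $i$, \eqref{onebox} bounds the sum of $g$ over the points of $B_{R_{i+1}}\setminus B_{R_i}$ by $C\sqrt\rho\,R_i^{d+1}(\psi_{R_i}(0)+e^{-R_i})$. Thus $g$ is summable. By translation invariance, Lemma~\ref{criterion}(ii) applies.
\end{proof}

\end{document}
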